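\documentclass[a4paper,12pt]{amsart}

\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Capa}{cap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}

\title[Quantitative isocapacitary inequality: a short proof]
{A short proof of the sharp quantitative isocapacitary inequality for $p$-capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of Mukoseeva's sharp quantitative
isocapacitary inequality, for all $1<p<N$ and with an explicit constant.
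The quantitative isoperimetric inequality is applied to one level set of a
test function, and the result is carried back to the original set by
comparing lengths along rays.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Fix $N\ge2$ and $1<p<N$. The \emph{$p$-capacity} of a set
$\Omega\subset\R^N$ is
\begin{equation}\label{e:cap}
\Capa_p(\Omega)=\inf\left\{\int_{\R^N}|\nabla u|^p\,dx:\
u\in C_c^\infty(\R^N),\ u\ge1\text{ on }\Omega\right\}.
\end{equation}
We write $B_r$ for the ball of radius $r$ about the origin,
$\omega_N=|B_1|$, and
\begin{equation}\label{e:a}
a:=\frac{N-p}{p-1},\qquad\text{so that}\quad
(a+1)(p-1)=N-1,\quad (a+1)p=N+a.
\end{equation}
The capacitary potential of $B_1$ is $\min\{1,|x|^{-a}\}$, and
$\Capa_p(B_1)=N\omega_Na^{p-1}$. The classical \emph{isocapacitary
inequality} says that
\begin{equation}\label{e:isocap}
\Capa_p(\Omega)\ge\Capa_p(B_1)\qquad\text{whenever }|\Omega|=|B_1|.
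\end{equation}
The stability problem asks how close to a ball $\Omega$ must be when the two
sides of \eqref{e:isocap} almost agree. Closeness is measured as follows.

\begin{defin}
Let $E$ be a measurable set with $|E|=|B_r|$, $0<r<\infty$. Its
\emph{Fraenkel asymmetry} and its \emph{isoperimetric deficit} are
\[
\A(E)=\min_{x\in\R^N}\frac{|E\Delta(x+B_r)|}{|B_r|},\qquad
\delta(E)=\frac{P(E)}{N\omega_Nr^{N-1}}-1,
\]
where $P$ denotes the perimeter.
\end{defin}

We have $\A(E)\le2$, and $\delta(E)\ge0$ by the isoperimetric inequality.
For the perimeter, the stability problem was solved by Fusco, Maggi, and
Pratelli \cite{FMP08}. An explicit value of the constant was found by
Figalli, Maggi, and Pratelli \cite{FiMP}.

\begin{theorem}[\cite{FMP08,FiMP}]\label{t:isop}
There is a constant $C_N$, depending only on $N$, such that every set
$E\subset\R^N$ of finite perimeter with $0<|E|<\infty$ satisfies
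\[
\A(E)\le C_N\sqrt{\delta(E)}.
\]
\end{theorem}

For $p=2$, Hall, Hayman, and Weitsman \cite{HHW} conjectured that the gap in
\eqref{e:isocap} also controls $\A(\Omega)^2$. Combining
Theorem~\ref{t:isop} with symmetrization, Fusco, Maggi, and Pratelli
\cite{FMP09} obtained the weaker lower bound $c\,\A(\Omega)^{2+p}$. The
exponent $2$, which ellipsoids show to be optimal, was reached by De
Philippis, Marini, and Mukoseeva \cite{DPMM} for $p=2$ and by Mukoseeva
\cite{M} for all $p$. Both proofs use the Selection Principle of
\cite{CL,BDV}. They require a second variation analysis at the ball,
existence and regularity for a penalized free boundary problem, and a
reduction to bounded sets. They also use the estimate of \cite{FMP09}, and
through it Theorem~\ref{t:isop}.

Our purpose is to obtain the sharp exponent from Theorem~\ref{t:isop} by an
elementary argument.

\subsection{Main result and strategy of the proof}
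We prove the main theorem of \cite{M} in the following form, in which the
set need not be open and the constant is explicit.

\begin{theorem}\label{t:main}
Let $1<p<N$ and let $\Omega\subset\R^N$ be measurable, with
$|\Omega|=|B_1|$. Then
\[
\Capa_p(\Omega)-\Capa_p(B_1)\ge c\,\A(\Omega)^2,
\]
where
\[
c=(p-1)\left(\frac{N-p}{36Np\,(C_N+2)}\right)^2\Capa_p(B_1).
\]
\end{theorem}

Let $u$ be any test function in \eqref{e:cap} with energy at most
$(1+\varepsilon)\Capa_p(B_1)$. In Section~\ref{s:test} we deduce two facts
from one convexity inequality. The level sets of $u$ have isoperimetric
deficit $O(\varepsilon)$ on average. Moreover, up to an error
$O(\sqrt\varepsilon)$ in a weighted $L^1$ norm, $|\nabla u|$ equals the slope
of the potential of $B_1$ on the level set of the same volume.

By the first fact and Theorem~\ref{t:isop}, some set $E=\{u\ge t\}$, with
$1-t$ of order one, is $O(\sqrt\varepsilon)$-close to a ball of radius
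$L\approx t^{-1/a}$. The difficulty is to return from $E$ to $\Omega$
without losing this rate. The second fact says that a small modification $w$
of $u^{-1/a}$ is almost $1$-Lipschitz. Since $w$ has to grow from $1$ to $L$
between $\Omega$ and the complement of $E$, a ray from the center of the
ball which meets $\Omega$ must spend a length of almost $L-1$ in
$E\setminus\Omega$. This leaves little room for $\Omega$ outside the
concentric unit ball, and that is enough because $|\Omega|=|B_1|$. The
comparison along rays is carried out in Section~\ref{s:rays}, and the proof
is completed in Section~\ref{s:proof}.

The closest earlier arguments were developed for other functionals. The idea
of using the oscillation of $|\nabla u|$ to pass from a distant level set to
$\Omega$ is due to Guerra, Machado, and Ramos \cite{GMR}, in their work on
the Saint-Venant and Faber--Krahn inequalities; see \cite{GNR} for the
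fractional case. They differentiate the asymmetry of the level sets of the
torsion function, and they use a strong isoperimetric inequality of
Fusco--Julin type \cite{FJ} and a reduction to bounded sets. Wang and Liu
\cite[Lemma~4.1]{WL}, treating fractional capacity, observed that a
one-sided bound for this derivative is sufficient. They obtained it from the
divergence theorem for a radial field with a fixed center, so that
Theorem~\ref{t:isop} can replace the strong inequality. Our
Lemma~\ref{l:rays} is an integrated counterpart of their estimate.

The simplification here is that nothing is differentiated with respect to
the level, so no regularity of the distribution function or of the family of
level sets is needed. Together with Proposition~\ref{p:test}, which treats
all $p$ at once, this lets us work with an arbitrary test function. Neither
the capacitary potential of $\Omega$ nor the $p$-Laplace equation enters the
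proof.

\section{Estimates for a test function}\label{s:test}

In this section $|\Omega|=|B_1|$, and $u\in C_c^\infty(\R^N)$ satisfies
$u\ge1$ on $\Omega$. For $0<t\le1$ we define $E_t$ and $r(t)$ by
\[
E_t:=\{u\ge t\},\qquad |E_t|=|B_{r(t)}|.
\]
The function $r$ is nonincreasing, and $r\ge1$ because $\Omega\subset E_t$.
By Sard's theorem, for almost every $t$ the compact set $E_t$ has smooth
boundary $\{u=t\}$. On the set $G:=\{0<u<1\}$ we introduce two functions and
a measure:
\begin{equation}\label{e:def}
g:=a\,r(u)^{-a-1},\qquad Z:=\frac{|\nabla u|}{g},\qquad
d\nu:=\frac{g^p\,dx}{\Capa_p(B_1)}=\frac{a\,dx}{N\omega_N\,r(u)^{N+a}}.
\end{equation}
For the potential of $B_1$ we would have $r(t)^{-a}=t$, $Z\equiv1$, and
$\delta(E_t)=0$. These identities survive approximately when the energy of
$u$ is almost minimal.

\begin{prop}\label{p:test}
Let $0<\varepsilon\le p-1$ and $\eta:=3\sqrt{\varepsilon/(p-1)}$. If
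\begin{equation}\label{e:energy}
\int_{\R^N}|\nabla u|^p\,dx\le(1+\varepsilon)\Capa_p(B_1),
\end{equation}
then
\begin{enumerate}[label=\textup{(\roman*)},itemsep=3pt]
\item\label{i:delta} $\int_0^1\delta(E_t)\,dt\le\varepsilon/p$;
\item\label{i:Z} $\int_G|Z-1|\,d\nu\le\eta$;
\item\label{i:r} $|r(t)^{-a}-t|\le\eta$ for every $t\in(0,1)$.
\end{enumerate}
\end{prop}

We first estimate the measures $Z\,d\nu$ and $d\nu$ between two levels.

\begin{lemma}\label{l:layers}
For $0\le s<t\le1$ set $G_{s,t}:=G\cap\{s\le u<t\}$. Then, with the
convention $r(0)^{-a}=0$,
\begin{align}
\int_{G_{s,t}}Z\,d\nu&=t-s+\int_s^t\delta(E_\sigma)\,d\sigma,
\label{e:coarea}\\
\nu(G_{s,t})&\le r(t)^{-a}-r(s)^{-a}.\label{e:mass}
\end{align}
In particular, $\nu(G)\le1$.
\end{lemma}

\begin{proof}
By \eqref{e:a} and the coarea formula,
\[
\int_{G_{s,t}}Z\,d\nu
=\int_{G_{s,t}}\frac{|\nabla u|}{N\omega_N\,r(u)^{N-1}}\,dx
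=\int_s^t\frac{P(E_\sigma)}{N\omega_N\,r(\sigma)^{N-1}}\,d\sigma,
\]
which is \eqref{e:coarea}.

Let $u^*$ be the Schwarz symmetrization of $u_+=\max\{u,0\}$. For
$0<\sigma\le1$ the set $\{u^*\ge\sigma\}$ is a ball of radius $r(\sigma)$
about the origin. Taking $\sigma=u^*(x)$, we see that $r(u^*(x))\ge|x|$
whenever $0<u^*(x)<1$. Since $u_+$ and $u^*$ are equimeasurable, for $s>0$
we get
\[
\nu(G_{s,t})
=\frac{a}{N\omega_N}\int_{\{s\le u^*<t\}}\frac{dx}{r(u^*)^{N+a}}
\le\frac{a}{N\omega_N}\int_{B_{r(s)}\setminus B_{r(t)}}\frac{dx}{|x|^{N+a}}.
\]
The right-hand side equals $r(t)^{-a}-r(s)^{-a}$. The case $s=0$ follows by
monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:test}]
By \eqref{e:def} and \eqref{e:energy}, $\int_GZ^p\,d\nu\le1+\varepsilon$. We
integrate the inequality of Lemma~\ref{l:bernoulli} and apply
Lemma~\ref{l:layers} to $G=G_{0,1}$:
\begin{align*}
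(p-1)\int_G(\sqrt Z-1)^2\,d\nu
&\le\int_GZ^p\,d\nu-p\int_GZ\,d\nu+(p-1)\nu(G)\\
&\le1+\varepsilon-p\left(1+\int_0^1\delta(E_t)\,dt\right)+p-1\\
&=\varepsilon-p\int_0^1\delta(E_t)\,dt.
\end{align*}
This proves \ref{i:delta}. As $\delta\ge0$, it also gives
$\int_G(\sqrt Z-1)^2\,d\nu\le\varepsilon/(p-1)\le1$. Now
$|Z-1|\le2|\sqrt Z-1|+(\sqrt Z-1)^2$ and $\nu(G)\le1$, so by the
Cauchy--Schwarz inequality
\[
\int_G|Z-1|\,d\nu
\le2\sqrt{\frac{\varepsilon}{p-1}}+\frac{\varepsilon}{p-1}\le\eta,
\]
which is \ref{i:Z}. Finally, Lemma~\ref{l:layers}, \ref{i:Z}, and $r(1)\ge1$
yield
\begin{align*}
t&\le\int_{G_{0,t}}Z\,d\nu\le\nu(G_{0,t})+\eta\le r(t)^{-a}+\eta,\\
1-t&\le\int_{G_{t,1}}Z\,d\nu\le\nu(G_{t,1})+\eta\le1-r(t)^{-a}+\eta.
\end{align*}
These are the two halves of \ref{i:r}.
\end{proof}

\section{Comparison along rays}\label{s:rays}

If $w$ is $1$-Lipschitz, $L>1$, and $\{w\le L\}\subset B_L$, then
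$\{w\le1\}\subset B_1$. The next lemma is a version of this remark in which
both hypotheses may fail, with errors that enter linearly.

\begin{lemma}\label{l:rays}
Let $L>1$ and let $w:\R^N\to\R$ be Lipschitz. Assume that $E:=\{w\le L\}$ is
bounded and that $w$ is $C^1$ in $S:=\{1<w<L\}$. Then every measurable set
$\Omega\subset\{w\le1\}$ satisfies
\[
|\Omega\setminus B_1|\le2|E\setminus B_L|
+L^{N-1}\int_S(|\nabla w|-1)_+\,dx.
\]
\end{lemma}

\begin{proof}
Put $h:=(|\nabla w|-1)_+$ on $S$. For $\theta\in\partial B_1$ and
$F\subset\R^N$ let $F_\theta:=\{s>1:s\theta\in F\}$, and write $|F_\theta|$
for its length. We claim that, for almost every $\theta$,
\begin{equation}\label{e:ray}
|\Omega_\theta|\le|E_\theta\cap(L,\infty)|+\int_{S_\theta}h(s\theta)\,ds.
\end{equation}
We may assume that $\Omega_\theta$ is measurable and contains a point $s_0$.
Since $w(s_0\theta)\le1$ and $E$ is bounded, there is a first $s_2>s_0$ with
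$w(s_2\theta)=L$, and a last $s_1\in[s_0,s_2)$ with $w(s_1\theta)=1$. Then
$(s_1,s_2)\subset S_\theta$, so
\[
L-1\le\int_{s_1}^{s_2}|\nabla w(s\theta)|\,ds
\le|S_\theta|+\int_{S_\theta}h(s\theta)\,ds.
\]
On the other hand, $\Omega$ and $S$ are disjoint subsets of $E$, so
\[
|\Omega_\theta|+|S_\theta|\le|E_\theta|\le L-1+|E_\theta\cap(L,\infty)|.
\]
Adding the last two inequalities gives \eqref{e:ray}.

We multiply \eqref{e:ray} by $L^{N-1}$ and integrate in $\theta$. The
Jacobian $s^{N-1}$ of polar coordinates is at most $L^{N-1}$ for $s\le L$,
at least $L^{N-1}$ for $s\ge L$, and at least $1$ for $s\ge1$. Therefore
\[
|\Omega\cap(B_L\setminus B_1)|\le|E\setminus B_L|+L^{N-1}\int_Sh\,dx.
\]
It remains to add $|\Omega\setminus B_L|\le|E\setminus B_L|$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\Capa_p(\Omega)<\infty$. Take any
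$\varepsilon>\Capa_p(\Omega)/\Capa_p(B_1)-1$. Then $\varepsilon>0$ by
\eqref{e:isocap}, and some test function $u$ for $\Omega$ satisfies
\eqref{e:energy}. We keep the notation of Section~\ref{s:test} and set
\[
\eta:=3\sqrt{\frac{\varepsilon}{p-1}},\qquad\tau:=\frac{N-p}{12Np}.
\]
The choice of $\tau$ ensures that
\begin{equation}\label{e:tau}
\tau<\frac1{12},\qquad\frac Na\le\frac1{12\tau},\qquad
\frac{2N+a}{a}\le\frac1{6\tau}.
\end{equation}
It is enough to show that
\begin{equation}\label{e:goal}
\A(\Omega)\le(C_N+2)\,\frac\eta\tau,
\end{equation}
since the theorem follows by squaring and letting $\varepsilon$ decrease to
$\Capa_p(\Omega)/\Capa_p(B_1)-1$. If $\eta\ge\tau$, then \eqref{e:goal}
holds because $\A(\Omega)\le2$. So we assume $\eta<\tau$. In particular
$\varepsilon<p-1$, and Proposition~\ref{p:test} applies.

\medskip\noindent
\textbf{Step 1: a level set close to a ball.}
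By Proposition~\ref{p:test}\,\ref{i:delta} there is
$t\in(1-2\tau,1-\tau)$ with $\delta(E_t)\le\varepsilon/(p\tau)$. Let
\[
E:=E_t,\qquad R:=r(t),\qquad L:=(t+\eta)^{-1/a}>1.
\]
Theorem~\ref{t:isop} gives
$\A(E)\le C_N\sqrt{\varepsilon/(p\tau)}\le C_N\eta/(3\tau)$. We translate
$\Omega$ and $u$ so that $\A(E)$ is attained by $B_R$.

By Proposition~\ref{p:test}\,\ref{i:r}, we have
$R^{-a}\le L^{-a}\le R^{-a}+2\eta$ and $R^{-a}\ge1-3\tau$. Hence $L\le R$.
Moreover, \eqref{e:tau} and Bernoulli's inequality give
$R^{-(2N+a)}\ge(1-3\tau)^{1/(6\tau)}\ge1/2$, so
\begin{equation}\label{e:R}
R^{2N+a}\le2,\qquad\text{and in particular}\quad R^N\le\tfrac32.
\end{equation}
The mean value theorem for $y\mapsto y^{-N/a}$ on $[R^{-a},L^{-a}]$ now
shows that
\[
R^N-L^N\le\frac Na\,R^{N+a}\cdot2\eta\le\frac{\eta}{3\tau}.
\]
Since $|E\setminus B_R|=\frac12|E\Delta B_R|$, we conclude that
\begin{equation}\label{e:step1}
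\frac{|E\setminus B_L|}{\omega_N}\le\frac{R^N}2\A(E)+R^N-L^N
\le\left(\frac{C_N}4+\frac13\right)\frac\eta\tau.
\end{equation}

\medskip\noindent
\textbf{Step 2: from the level set to $\Omega$.}
Consider the Lipschitz function
\[
w:=(u_++\eta)^{-1/a}.
\]
It satisfies $w\le1$ on $\Omega$ and $\{w\le L\}=E$, and it is smooth in
\[
S=\{1<w<L\}=\{t<u<1-\eta\}\subset G.
\]
By \eqref{e:def} and Proposition~\ref{p:test}\,\ref{i:r}, in $S$ we have
\[
|\nabla w|=\frac{|\nabla u|}{a\,(u+\eta)^{(a+1)/a}}
=\left(\frac{r(u)^{-a}}{u+\eta}\right)^{(a+1)/a}Z\le Z.
\]
Also $r(u)\le R$ in $S$, so that $dx\le\frac{N\omega_N}{a}R^{N+a}\,d\nu$
there. Using Proposition~\ref{p:test}\,\ref{i:Z}, \eqref{e:tau}, and
\eqref{e:R}, we obtain
\begin{equation}\label{e:step2}
\frac{L^{N-1}}{\omega_N}\int_S(|\nabla w|-1)_+\,dx
\le\frac Na\,R^{2N+a-1}\int_G|Z-1|\,d\nu\le\frac{\eta}{6\tau}.
\end{equation}
Finally, $|\Omega|=|B_1|$ implies
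$|\Omega\Delta B_1|=2|\Omega\setminus B_1|$. Thus Lemma~\ref{l:rays},
\eqref{e:step1}, and \eqref{e:step2} give
\[
\A(\Omega)\le\frac{2|\Omega\setminus B_1|}{\omega_N}
\le\left(C_N+\frac43+\frac13\right)\frac\eta\tau,
\]
and \eqref{e:goal} follows.
\end{proof}

\begin{rem}
With definition \eqref{e:cap}, unbounded sets have infinite capacity. One
may instead admit all $u$ with $u\ge1$ almost everywhere on $\Omega$ that
belong to $D^{1,p}(\R^N)$, the completion of $C_c^\infty(\R^N)$ in the norm
$\|\nabla u\|_{L^p}$. The theorem remains true with the same constant.

Indeed, let $u_k\in C_c^\infty(\R^N)$ converge to such a function $u$ in
$D^{1,p}$, fix $\lambda\in(0,1)$, and set
$\Omega_k:=\Omega\cap\{u_k>\lambda\}$. By the Sobolev inequality $u_k\to u$
in measure, so $|\Omega\setminus\Omega_k|\to0$. Since $u_k/\lambda$ is a
test function for $\Omega_k$, Theorem~\ref{t:main} and scaling give
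\[
\lambda^{-p}\int_{\R^N}|\nabla u_k|^p\,dx\ge
\left(\frac{|\Omega_k|}{\omega_N}\right)^{\frac{N-p}N}
\bigl(\Capa_p(B_1)+c\,\A(\Omega_k)^2\bigr).
\]
Comparing concentric balls, we have
$|\Omega|\A(\Omega)\le|\Omega_k|\A(\Omega_k)+2|\Omega\setminus\Omega_k|$.
Letting $k\to\infty$ and then $\lambda\to1$, we get
$\int_{\R^N}|\nabla u|^p\,dx\ge\Capa_p(B_1)+c\,\A(\Omega)^2$.
\end{rem}

\appendix
\section{An elementary inequality}

The following form of the convexity of $z\mapsto z^p$ was used in
Section~\ref{s:test}.

\begin{lemma}\label{l:bernoulli}
For $p>1$ and $z\ge0$ we have $z^p-pz+p-1\ge(p-1)(\sqrt z-1)^2$.
\end{lemma}

\begin{proof}
Let $y=\sqrt z$. Bernoulli's inequality gives
$y^{2p-1}\ge1+(2p-1)(y-1)$. Multiplying by $y$, we get
$z^p\ge(2p-1)y^2-2(p-1)y$, and hence
$z^p-pz+p-1\ge(p-1)(y^2-2y+1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDV}
L.~Brasco, G.~De Philippis, and B.~Velichkov,
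\emph{Faber--Krahn inequalities in sharp quantitative form},
Duke Math. J. \textbf{164} (2015), 1777--1831.

\bibitem{CL}
M.~Cicalese and G.~P. Leonardi,
\emph{A selection principle for the sharp quantitative isoperimetric
inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 617--643.

\bibitem{DPMM}
G.~De Philippis, M.~Marini, and E.~Mukoseeva,
\emph{The sharp quantitative isocapacitary inequality},
Rev. Mat. Iberoam. \textbf{37} (2021); arXiv:1901.11309.

\bibitem{FiMP}
A.~Figalli, F.~Maggi, and A.~Pratelli,
\emph{A mass transportation approach to quantitative isoperimetric
inequalities}, Invent. Math. \textbf{182} (2010), 167--211.

\bibitem{FJ}
N.~Fusco and V.~Julin,
\emph{A strong form of the quantitative isoperimetric inequality},
Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{FMP08}
N.~Fusco, F.~Maggi, and A.~Pratelli,
\emph{The sharp quantitative isoperimetric inequality},
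Ann. of Math. (2) \textbf{168} (2008), 941--980.

\bibitem{FMP09}
N.~Fusco, F.~Maggi, and A.~Pratelli,
\emph{Stability estimates for certain Faber--Krahn, isocapacitary and
Cheeger inequalities},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{8} (2009), 51--71.

\bibitem{GNR}
M.~Goldman, M.~Novaga, and B.~Ruffini,
\emph{The fractional Faber--Krahn inequality in sharp quantitative form},
preprint (2026), arXiv:2610.40232.

\bibitem{GMR}
A.~Guerra, J.~M. Machado, and J.~P.~G. Ramos,
\emph{On the effective sharp stability of the Faber--Krahn inequality},
preprint (2026), arXiv:2609.07772.

\bibitem{HHW}
R.~R. Hall, W.~K. Hayman, and A.~W. Weitsman,
\emph{On asymmetry and capacity},
J. Anal. Math. \textbf{56} (1991), 87--123.

\bibitem{M}
E.~Mukoseeva,
\emph{The sharp quantitative isocapacitary inequality (the case of
$p$-capacity)}, Adv. Calc. Var. \textbf{16} (2023); arXiv:2010.04604.

\bibitem{WL}
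K.~Wang and J.~Liu,
\emph{The sharp quantitative fractional isocapacitary inequality},
preprint (2026), arXiv:2612.16692.

\end{thebibliography}

\end{document}
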